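\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\partint}{\mathcal{C}_{\mathrm{PartInt}}}
\newcommand{\claw}{\mathcal{C}_{\mathrm{Claw}}}

\title{Product Dimension and a Doubly Logarithmic Factor\\ in Matroid Intersection Prophet Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The optimal prophet inequality for the intersection of $q$ partition matroids is known to lie between $\Omega(q/\log q)$ and $q+1$. Such a constraint is the family of independent sets of a graph in which no vertex has $q+1$ pairwise non-adjacent neighbors. We determine the optimal ratio for this larger class of graphs, up to a constant factor, for every number of vertices $n$ between $2^q$ and $q^q$. It is $\Theta(q\log(2\gamma)/\gamma)$, where $\gamma=q\log q/\log n$. For $n=2^q$ this equals $\Theta(q\log\log q/\log q)$.

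We then show that the product dimension of disjoint cliques controls how many partition matroids are needed to write our hard instance. If $2^b$ disjoint cliques of size $b$ have product dimension $O(b)$, then the factor $\log\log q$ is necessary for partition matroids too. In the other direction, any $O(q/\log q)$ prophet inequality for partition matroids would prove that this product dimension is $\Omega(b\log\log b)$. We do not decide which alternative holds.
\end{abstract}

\section{Introduction}

A gambler is shown independent nonnegative values $X_1,\dots,X_n$ in a fixed order. She knows their distributions and a family $\mathcal I$ of feasible subsets of $[n]$. On seeing $X_v$ she must take or discard element $v$ for good, and the elements she takes must form a member of $\mathcal I$. Her benchmark is a prophet, who sees all values first and earns $\OPT=\E[\max_{S\in\mathcal I}\sum_{v\in S}X_v]$. For a class $\mathcal C$ of constraints, $\alpha(\mathcal C)$ denotes the worst ratio between $\OPT$ and the expected reward of the best gambler.

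Let $\partint(q)$ be the class of intersections of $q$ partition matroids. Correa et al.~\cite{CCFPW22} showed that $\alpha(\partint(q))\le q+1$. Saxena, Velusamy, and Weinberg~\cite{SVW23} proved a lower bound of $q^{1/2+\Omega(1/\log\log q)}$ through the product dimension $\PD(s,r)$ of $r$ disjoint cliques of size $s$. They asked for better bounds on this product dimension, and whether asymptotically better algorithms exist. Fotakis, Platanos, and Tolias~\cite{FPT26} recently raised the lower bound to $\Omega(q/\log q)$, by a construction that does not involve product dimension.

Two properties limit how hard an instance in $\partint(q)$ can be. An element conflicts with at most $q$ members of any feasible set. Also, at most $2^q$ feasible sets of size at least two can be such that any two elements from different sets conflict~\cite{LNP80}. Our first result finds the exact ratio when we keep the first property and replace the second by a bound on the size of the ground set. Let $\claw(q,n)$ consist of the families of independent sets of graphs that have at most $n$ vertices and in which no vertex has $q+1$ pairwise non-adjacent neighbors. Every member of $\partint(q)$ with at most $n$ elements belongs to $\claw(q,n)$. Logarithms written $\log$ are to base $2$.

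\begin{theorem}\label{thm:claw}
Let $q\ge2$ and $2^q\le n\le q^q$, and put $\gamma=q\log q/\log n$. Then
\[
\alpha(\claw(q,n))=\Theta\!\left(\frac{q\log(2\gamma)}{\gamma}\right).
\]
In particular, $\alpha(\claw(q,2^q))=\Theta(q\log\log q/\log q)$.
\end{theorem}

Our second result carries the lower bound over to partition matroids. The only loss is the factor $R$ by which a product dimension exceeds its known lower bound.

\begin{theorem}\label{thm:transfer}
There is an absolute constant $c>0$ such that the following holds for all large integers $b$ and all $t\in[4,\log b]$. Put $R=\PD(\lceil tb/\log b\rceil,2^b)/b$. Then for some $q\ge b$,
\[
\alpha(\partint(q))\ \ge\ c\cdot\frac{\log t}{R}\cdot\frac{q}{\log q},
\]
and this is witnessed by an instance with at most $2^q$ elements.
\end{theorem}

\begin{corollary}\label{cor:dichotomy}
\leavevmode
\begin{enumerate}
\item If $\alpha(\partint(q))=O(q/\log q)$, then $\PD(b,2^b)=\Omega(b\log\log b)$.
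\item If $\PD(b,2^b)=O(b)$, then $\alpha(\partint(q))=\Omega(q\log\log q/\log q)$. In this case the optimal ratio for $q$ partition matroids on at most $2^q$ elements is $\Theta(q\log\log q/\log q)$.
\end{enumerate}
\end{corollary}

These results fall short of determining $\alpha(\partint(q))$, and they give no algorithm for intersections of arbitrary matroids. The best known bound is $\PD(b,2^b)\le be^{O(\sqrt{\log b})}$~\cite{FPT26}. With that bound, Theorem~\ref{thm:transfer} does not improve on $\Omega(q/\log q)$.

\subsection{Context and Technical Highlights}

The bound $q/\log q$ is a natural candidate for the truth. It is attained by the construction of~\cite{FPT26}, and it is also the most that the disjoint-cliques instance of Kleinberg and Weinberg~\cite{KW12} could ever give. The general lower bounds on $\PD(s,r)$ in~\cite{AA20} are $s$ and $\log(2r)$, so $\Theta(s+\log r)$ is a natural candidate for the product dimension. Corollary~\ref{cor:dichotomy} shows that \emph{these two candidates cannot both be correct}. Thus product dimension, which the lower bound of~\cite{FPT26} bypasses, comes back as an obstacle to matching that bound from above.

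Our hard instance places a copy of the disjoint-cliques instance at every node of a tree, and ties each node to its ancestors through an error-correcting code. The prophet collects a full clique at a constant fraction of the nodes on every level. The gambler collects about one element per node on about one level. A tree of depth $\Theta(\log\log q)$ fits into the budget of $q$ conflicts per element.

The matching algorithm simulates a sparse random subset of the prophet's solution. Its analysis rests on two entropy estimates, one within a value class and one across value classes.

\subsection{Related Work}

Kleinberg and Weinberg~\cite{KW12} gave an $O(q)$ prophet inequality for the intersection of $q$ arbitrary matroids. The constant was improved by Feldman, Svensson, and Zenklusen~\cite{FSZ16}, and MacRury, Nuti, and Vondr\'ak~\cite{MNV26} obtain $q+1$. G\"obel et al.~\cite{GHKSV14} study prophet inequalities for independent sets in graphs. For arbitrary downward-closed constraints of rank $r$, Rubinstein~\cite{Rub16} proves the bound $O(\log n\log r)$, which is no better than $O(q)$ in our range of $n$.

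The disjoint-cliques instance goes back to Babaioff, Immorlica, and Kleinberg~\cite{BIK07}. Presenting many light elements before a few heavy ones is the ``big decisions first'' principle of Rubinstein and Singla~\cite{RS26}, on which~\cite{FPT26} also builds. Layered lower bounds in which elements spell out codewords appear in Zhang's work on downward-closed constraints~\cite{Zha26}. Our instance uses all three ideas. What we add is a code structure with only pairwise conflicts, in which every element has a constant total amount of information to check. This is what allows a representation by few partition matroids.

The study of $\PD(s,r)$ was initiated by Lov\'asz, Ne\v{s}et\v{r}il, and Pultr~\cite{LNP80}. Alon and Alweiss~\cite{AA20} determined its asymptotics for fixed $s$. The bounds of~\cite{SVW23} and~\cite{FPT26} concern $\PD(p,p^p)$.

\subsection{Summary and Roadmap}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:tree} builds the hard instance and writes it as an intersection of partition matroids. Section~\ref{sec:main} proves the main results, and then shows that the method of~\cite{FPT26} cannot supply the hypothesis of Corollary~\ref{cor:dichotomy}(2). Section~\ref{sec:conclusion} lists open questions.

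\section{Preliminaries}\label{sec:prelim}

\paragraph{Partition matroids.} As in~\cite{SVW23}, a partition matroid splits the ground set into parts and allows at most one element from each part. Given $q$ of them, join two elements if they share a part in some matroid. The common independent sets are exactly the independent sets of this graph. Each neighborhood is covered by $q$ cliques, which gives the containment in $\claw(q,n)$ stated above. The quantity $\alpha(\partint(q))$ is nondecreasing in $q$.

\paragraph{Product dimension.} The number $\PD(s,r)$ is the least $Q$ for which the disjoint union of $r$ cliques of size $s$ has $Q$ proper colorings such that any two vertices from different cliques get the same color in at least one of them. It is nondecreasing in $s$ and $r$. For $s\ge2$ we have $\PD(s,2^b)\ge b$~\cite{LNP80}.

\paragraph{Entropy.} Entropy $H$, mutual information $I$, and divergence $\KL$ use natural logarithms. We need three standard facts about finitely supported random variables.
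\begin{enumerate}
\item[(E1)] If $\E\, e^{\phi(U,y)}\le1$ for every fixed $y$, then $\E\,\phi(U,Y)\le I(U;Y)\le H(Y)$.
\item[(E2)] For any law $\nu_{Y_0}$ that depends only on $Y_0$, we have $I(U;Y\mid Y_0)\le\E\,\KL\big(\mathrm{law}(Y\mid U,Y_0)\,\|\,\nu_{Y_0}\big)$.
\item[(E3)] $\KL(\mathrm{Ber}(g')\,\|\,\mathrm{Ber}(g))\ge g'\ln(g'/g)-g'+g\ge0$.
\end{enumerate}

\section{Connecting Prophet Inequalities to $\PD(s,r)$}\label{sec:tree}

This section proves the following statement.

\begin{proposition}\label{prop:tree}
Let $m\ge0$, $b\ge1$, and $s\ge\max\{2,m+1\}$ be integers. Put $B=2^{13m+7}$ and $K=2^{6m+1}$, and suppose that
\begin{equation}\label{eq:conditions}
2^b\ge B\qquad\text{and}\qquad 2s\log s\le Bb/16 .
\end{equation}
Then there is a prophet inequality instance whose feasible sets are the independent sets of a graph $G$, such that:
\begin{enumerate}
\item $G$ has at most $sK\cdot2^{Bb/8}$ vertices, and its independent sets have size at most $sK$;
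\item the prophet earns at least $s(m+1)/5$ times as much as any gambler;
\item the feasible sets are the common independent sets of $B\cdot\PD(sK,2^b)$ partition matroids.
\end{enumerate}
\end{proposition}

\subsection{The Construction}

\paragraph{Nodes and blocks.} Take the complete $64$-ary tree of depth $m$, with the root at depth $0$. It has at most $K$ nodes. Let $F$ be the field with $2^{6m+3}$ elements. Give each node $v$ a label $x_v\in F$, so that nodes of equal depth have distinct labels. Fix disjoint sets $H_1,\dots,H_m\subseteq F$ with $|H_d|=2^{-d-3}|F|$.

A \emph{block} is a triple $\omega=(\chi,\eta,\theta)$ with $\chi=(\chi_0,\dots,\chi_m)\in\{0,1\}^{m+1}$ and $\eta,\theta\in F$. There are $B$ blocks. Let $v$ be a node of depth $h$.
\begin{itemize}
\item If $\chi_h=1$, then $v$ \emph{owns} $\omega$, and we say that $v$ is \emph{attached} to the pair $(v,\omega)$.
\item Let $u$ be the ancestor of $v$ at distance $d\ge1$. If $\chi_h=0$, $\chi_{h-d}=1$, and $\eta+\theta x_v\in H_d$, then $v$ \emph{tests} the block $\omega$ of $u$, and we say that $v$ is attached to $(u,\omega)$.
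\end{itemize}
Since the sets $H_d$ are disjoint, for each $\omega$ a node is attached to at most one pair $(\cdot,\omega)$. A node owns $B/2$ blocks. It tests at most $\sum_{d\ge1}2^{-d-3}B/4\le B/32$ blocks.

\begin{lemma}\label{lem:cover}
Let $u$ be a node of depth $h$, and let $1\le d\le m-h$. Suppose that $P$ contains at least a $2^{-d}$ fraction of the descendants of $u$ at distance $d$, and no other nodes. Then at least $B/8$ blocks of $u$ are tested by members of $P$.
\end{lemma}
\begin{proof}
Draw $\omega$ uniformly from the $B/4$ blocks with $\chi_h=1$ and $\chi_{h+d}=0$. The labels of the nodes in $P$ are distinct. Hence the events $\eta+\theta x_v\in H_d$, for $v\in P$, are pairwise independent, and each has probability $2^{-d-3}$. The expected number of them that occur is at least $32^d\cdot2^{-d-3}\ge2$. By Chebyshev's inequality, at least one occurs with probability at least $1/2$.
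\end{proof}

\paragraph{States.} Let $\Sigma$ be the field with $2^b$ elements. A \emph{state} $\sigma$ of a node $v$ has two parts. The \emph{seed} is a word in $\Sigma^{B/16}$. The \emph{view} assigns a symbol $\sigma(\omega)\in\Sigma$ to each block $\omega$ that $v$ tests.

Concatenate the seed and the view, and pad with zeros to length $B/8$. Encode the result with a Reed--Solomon code over $\Sigma$ of dimension $B/8$ and length $B/2$, which exists by~\eqref{eq:conditions}. Index the coordinates of the codeword by the blocks that $v$ owns, and write $\sigma(\omega)$ for these symbols as well. The code gives the following property:
\begin{equation}\label{eq:mds}
\text{a state of $v$ is determined by its symbols on any $B/8$ blocks that $v$ owns.}
\end{equation}

\paragraph{Elements, conflicts, and values.} The vertices of $G$ are the triples $(v,\sigma,i)$, where $v$ is a node, $\sigma$ is a state of $v$, and $i\in[s]$. Two triples $(v,\sigma,i)$ and $(v',\sigma',i')$ are adjacent if $v$ and $v'$ are attached to a common pair $(u,\omega)$ with $\sigma(\omega)\ne\sigma'(\omega)$. We allow $v=v'$ here. By~\eqref{eq:mds}, two elements of the same node with different states are adjacent. So an independent set uses at most one state per node, and item~1 of the proposition follows.

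A node $v$ of depth $h$ has weight $w_v=64^{-h}$, so each level has total weight $1$. Independently of all others, the element $(v,\sigma,i)$ is \emph{active} with probability $1/s^2$. Its value is $w_v$ if it is active and $0$ otherwise. Elements arrive in order of decreasing depth.

\subsection{The Prophet and the Gambler}

\begin{lemma}\label{lem:prophet}
The prophet earns at least $(1-1/e)s(m+1)$.
\end{lemma}
\begin{proof}
The prophet assigns states from the root downwards. At a node $v$, the view is copied from the states already assigned to the ancestors: on a tested block $\omega$ of $u$, it takes the symbol of $u$. The choice of view is independent of the values at $v$.

By~\eqref{eq:conditions} there are $2^{Bb/16}\ge s^{2s}$ seeds. For each seed, all $s$ elements of the resulting state are active with probability $s^{-2s}$, and these events are independent. With probability at least $1-1/e$ one of them occurs. The prophet then assigns that state and takes its $s$ elements. Otherwise the prophet assigns an arbitrary seed and takes nothing at $v$.

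All nodes attached to a pair $(u,\omega)$ carry the symbol of $u$ there, so the chosen set is independent. Finally, $\sum_vw_v=m+1$.
\end{proof}

\begin{lemma}\label{lem:gambler}
Every gambler earns at most $3$.
\end{lemma}
\begin{proof}
Call a node \emph{used} if the gambler takes one of its elements. Call $v$ \emph{locked} if, for some $d\ge1$, it has descendants at distance $d$ and at least a $2^{-d}$ fraction of them are used. Whether $v$ is locked is decided before any element of $v$ arrives.

Suppose $v$ is locked. By Lemma~\ref{lem:cover}, the elements already taken prescribe the symbols of $v$ on at least $B/8$ of its blocks. By~\eqref{eq:mds}, at most one state of $v$ is still available. Its $s$ values are independent of the history, so the conditional expected reward from $v$ is at most $w_v/s$.

Suppose $v$ is not locked. The first element taken at $v$, if there is one, is worth at most $w_v$ and fixes the state. The elements of that state which have not yet arrived are worth at most $w_v/s$ in expectation.

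Let $W$ be the set of nodes that are used and not locked. The two cases show that the expected reward is at most
\[
\E\sum_{v\in W}w_v+\frac{m+1}{s}\ \le\ \E\sum_{v\in W}w_v+1 .
\]
For $u\in W$, the used descendants of $u$ at distance $d$ have total weight at most $2^{-d}w_u$, because $u$ is not locked. So the members of $W$ in the subtree of $u$ weigh at most $2w_u$. The members of $W$ with no ancestor in $W$ have disjoint subtrees, and so weigh at most $1$ in total. Hence $\sum_{v\in W}w_v\le2$ in every outcome.
\end{proof}

Since $(1-1/e)/3>1/5$, these two lemmas prove item~2.

\subsection{Writing the Instance with Partition Matroids}

Let $U$ be the set of pairs $(v,i)$, so that $|U|\le sK$, and put $Q=\PD(sK,2^b)$. Regard $\Sigma\times U$ as the disjoint union of the cliques $\{a\}\times U$ for $a\in\Sigma$. Take proper colorings $c_1,\dots,c_Q$ of this graph such that any two vertices in different cliques agree in at least one of them.

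We define one partition matroid for each block $\omega$ and each $k\in[Q]$. If $v$ is attached to $(u,\omega)$, put the element $(v,\sigma,i)$ in the part named
\[
\big(u,\ c_k(\sigma(\omega),(v,i))\big).
\]
If $v$ is attached to no pair $(\cdot,\omega)$, put the element in a part of its own.

Suppose two elements are adjacent in $G$ because of the pair $(u,\omega)$. Their symbols at $\omega$ differ, so they share a part in the matroid $(\omega,k)$ for some $k$.

Conversely, suppose that distinct elements $(v,\sigma,i)$ and $(v',\sigma',i')$ share a part in the matroid $(\omega,k)$. Then $v$ and $v'$ are attached to the same pair. If $\sigma(\omega)\ne\sigma'(\omega)$, the elements are adjacent. If $\sigma(\omega)=\sigma'(\omega)$, then $(v,i)=(v',i')$, because $c_k$ is proper. In that case $\sigma\neq\sigma'$ are states of the same node, and the elements are again adjacent.

This proves item~3 and completes the proof of Proposition~\ref{prop:tree}. \qed

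\section{Proof of Main Results}\label{sec:main}

\subsection{Overview of the Proofs}

The lower bounds follow from Proposition~\ref{prop:tree} by choosing parameters. The ground set has about $2^{Bb}$ elements, which supports cliques of size $s\approx\log n/\log q=q/\gamma$. An element may conflict with $q$ members of a feasible set. This leaves room for about $\gamma$ nodes, and hence for depth about $\log\gamma$.

For the upper bound, first suppose that all positive values are equal. The gambler tries to generate online a random $\rho$-fraction of a solution distributed like the prophet's, where $\rho\approx\gamma/q$. She succeeds on an element if its conditional probability of being in this subsample is at most its probability of being active. The subsample has entropy about $\rho\log n$ per element of the solution, which is a small multiple of $\log q$. We show that this is too little to make many conditional probabilities that large.

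With several values, light elements may reveal information about heavy ones. We therefore keep only value classes whose sizes grow by factors of $2\gamma$, which costs a factor $\log(2\gamma)$. We sample these classes independently and remove conflicts from the lighter side. Random thinning hides most of the information that these removals would give away.

\subsection{The Lower Bounds}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:claw}]
We may assume that $q$ is large. Put $L=\log n$, so that $q\le L\le q\log q$ and $1\le\gamma\le\log q$. Choose
\[
m=\lfloor\log_{64}\gamma\rfloor,\qquad b=\lfloor L/B\rfloor,\qquad s=\Big\lfloor\frac{L}{64\log q}\Big\rfloor=\Big\lfloor\frac{q}{64\gamma}\Big\rfloor .
\]
Here $B$ is polylogarithmic in $q$. So $2^b\ge B$, $L/2\le Bb\le L$, and $s\ge\max\{2,m+1\}$. Also $2s\log s\le L/32\le Bb/16$, and Proposition~\ref{prop:tree} applies.

Since $K\le2\gamma$, we have $sK\le q$. Thus $G$ has no independent set of size $q+1$, and it has at most $q2^{L/8}\le n$ vertices. The ratio is at least $s(m+1)/5=\Omega(q\log(2\gamma)/\gamma)$.
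\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Choose $m=\lfloor(\log t-2)/19\rfloor$ and $s=\lfloor Bb/(64\log b)\rfloor$. Then $m+1\ge(\log t)/21$ and $B\le32t\le32\log b$. Moreover,
\[
sK\le2^{19m+2}\,\frac{b}{\log b}\le\frac{tb}{\log b}\le b .
\]
In particular $s\le b$, so $2s\log s\le Bb/32$. The other hypotheses of Proposition~\ref{prop:tree} hold because $b$ is large.

The resulting constraint is an intersection of $q=BRb$ partition matroids, and $R\ge1$. It has at most $b2^{q/8}\le2^q$ elements. Its ratio is at least
\[
\frac{s(m+1)}5\ \ge\ \frac{Bb}{128\log b}\cdot\frac{\log t}{105}\ \ge\ \frac{1}{13440}\cdot\frac{\log t}{R}\cdot\frac{q}{\log q}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
Take $t=\log b$, so that $R=\PD(b,2^b)/b$. Item~1 is then immediate from Theorem~\ref{thm:transfer}.

For item~2, suppose that $R\le R_0$ for all $b$. Write $B_b$ for the value of $B$ in the preceding proof. Given a large $q$, take the largest $b$ with $R_0B_b\,b\le q$. The product $B_b\,b$ grows by a factor of at most $2^{14}$ when $b$ increases by one. So the instance for this $b$ uses at most $q$ matroids and at least $\Omega(q)$, and $\log\log b=\Theta(\log\log q)$. This gives the lower bound. The upper bound on at most $2^q$ elements comes from Theorem~\ref{thm:claw}.
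\end{proof}

\subsection{The Upper Bound in Theorem~\ref{thm:claw}}

Fix an instance in $\claw(q,n)$. We may assume that $0<\OPT<\infty$. We may also assume that $q$ is large, since the ratio is always at most $n\le q^q$.

\subsubsection{Preparing the Values}

With probability at least $3/4$, no value exceeds $4\OPT$. So taking the first such value earns at least $\frac34\sum_v\E[X_v\one(X_v>4\OPT)]$. If this sum is at least $\OPT/4$, we are done.

Otherwise, replace by $0$ all values above $4\OPT$ and all values below $\OPT/(4n)$. Round the other values down to powers of two. The prophet still earns at least $\OPT/4$, and at most $\log n+6$ positive values remain.

An \emph{atom} $a=(v,w)$ is a vertex together with a positive value. Let $w_a=w$, and let $p_a$ be the probability that $v$ has value $w$. Call two distinct atoms \emph{adjacent} if their vertices are equal or adjacent. Let $S$ be the random set of atoms that the prophet takes, and put $x_a=\Pr[a\in S]$. The values are independent, and $S$ contains at most $q$ atoms adjacent to any given atom. Therefore
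\begin{equation}\label{eq:two}
\Pr[U\subseteq S]\le\prod_{a\in U}p_a\quad\text{for every set $U$ of atoms},\qquad\quad
\sum_{a'\text{ adjacent to }a}x_{a'}\le q\quad\text{for every }a.
\end{equation}

A \emph{class} consists of all atoms with a given value. Its \emph{size} is the sum of $x_a$ over its atoms, and its \emph{contribution} is its value times its size.

\begin{lemma}\label{lem:classes}
Put $M=\lceil\log(4\gamma)\rceil$. There are classes $E_1,\dots,E_\ell$, with values $w_1>\dots>w_\ell$ and sizes $r_1,\dots,r_\ell$, such that
\[
r_1\ge1/n,\qquad r_{i+1}\ge2\gamma r_i\ \ (i<\ell),\qquad\sum_iw_ir_i\ge\frac{\OPT}{16M}.
\]
\end{lemma}
\begin{proof}
Classes of size less than $1/n$ contribute at most $(\log n+6)\cdot4\OPT/n\le\OPT/8$ in total. Discard them. Group the remaining classes by the residue of $\log w$ modulo $M$, and keep a group that contributes at least $\OPT/(8M)$. Successive values in this group differ by a factor of at least $4\gamma$.

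Scan the group in order of decreasing value. Keep the first class, and keep each later class whose size is at least $2\gamma$ times the size of the last class kept. The classes dropped after a kept class $E_i$, and before the next kept class, contribute at most $\sum_{j\ge1}w_i(4\gamma)^{-j}\cdot2\gamma r_i\le w_ir_i$. So at least half of the contribution is kept.
\end{proof}

\subsubsection{The Strategy}

The following lemma lets the gambler follow any random feasible set, as long as its conditional probabilities are small enough.

\begin{lemma}\label{lem:simulate}
Let $A$ be a random set of pairwise non-adjacent atoms. For an atom $a$, let $h_a$ be the probability that $a\in A$, conditioned on the atoms of $A$ at vertices that arrive before the vertex of $a$. Then some gambler earns $\sum_aw_a\,\E\min\{h_a,p_a\}$.
\end{lemma}
\begin{proof}
The gambler generates a copy of $A$ one vertex at a time. When $v$ arrives, the part generated so far determines a law $(h_a)$ on the atoms of $v$ together with the outcome ``none''. The value of $v$ has law $(p_a)$ and is independent of the past. She draws the next part of $A$ through a maximal coupling of these two laws, and takes $v$ if the atom drawn is the atom realized. The generated set has the law of $A$, so the vertices she takes are independent in the graph. Given the past, she collects the atom $a$ with probability $\min\{h_a,p_a\}$.
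\end{proof}

Set
\[
\varepsilon=1/36,\qquad\rho=\varepsilon\gamma/q,\qquad\lambda=q^{1/4}.
\]
Let $S_1,\dots,S_\ell$ be independent, with $S_i$ distributed as $S\cap E_i$. Form $T_i$ by keeping each atom of $S_i$ independently with probability $\rho$. Call an atom of $E_i$ \emph{clear} if it is adjacent to no atom of $T_1\cup\dots\cup T_{i-1}$. Toss an independent fair coin for every atom, and let $A_i$ consist of the clear atoms of $T_i$ whose coins show heads. The atoms of $A=\bigcup_iA_i$ are pairwise non-adjacent. The gambler applies Lemma~\ref{lem:simulate} to $A$.

\subsubsection{The Analysis}

Fix $i$, and write $r=r_i$. For $a\in E_i$, let $T_{<a}$ be the set of atoms of $T_i$ at vertices that arrive before the vertex of $a$. Let $Y$ consist of all the sets $T_k$ and $A_k$ with $k\ne i$. Define
\[
g_a=\Pr[a\in T_i\mid T_{<a}],\qquad g'_a=\Pr[a\in T_i\mid T_{<a},Y].
\]

The conditioning in $h_a$ is a function of $Y$, $T_{<a}$, and the coins of the earlier atoms of $E_i$. Whether $a$ is clear is determined by $Y$. The coins of $E_i$ are independent of $(T_i,Y)$. So, given $Y$, $T_{<a}$, and those earlier coins, the probability that $a\in A$ equals $\frac12g'_a\one(a\text{ is clear})$. The function $z\mapsto\min\{z,p_a\}$ is concave, and Jensen's inequality gives
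\begin{equation}\label{eq:jensen}
\E\min\{h_a,p_a\}\ \ge\ \tfrac12\Pr\big[a\in T_i,\ a\text{ is clear},\ g'_a\le p_a\big].
\end{equation}

An atom of $T_i$ fails the event in~\eqref{eq:jensen} only if it is not clear, or $g_a>p_a/\lambda$, or $g'_a>\lambda g_a$. The next three lemmas bound these cases in turn.

\begin{lemma}\label{lem:clear}
The expected number of atoms of $T_i$ that are not clear is at most $\varepsilon\rho r$.
\end{lemma}
\begin{proof}
By~\eqref{eq:two} and the independence of the sets $T_k$, the expected number of adjacent pairs $a'\in T_k$, $a\in T_i$ with $k<i$ is at most $\rho^2q\sum_{k<i}r_k$. Now $\rho q=\varepsilon\gamma$, and $\sum_{k<i}r_k\le r/(2\gamma-1)\le r/\gamma$.
\end{proof}

\begin{lemma}\label{lem:within}
The expected number of atoms $a\in T_i$ with $g_a>p_a/\lambda$ is at most $9\varepsilon\rho r$.
\end{lemma}
\begin{proof}
The decision to keep $a$ in the subsample is independent of $(S_i,T_{<a})$. Hence $g_a=\rho f_a$, where $f_a=\Pr[a\in S_i\mid T_{<a}]$. Put $\mu=1/(\lambda\rho)$, which is at least $\sqrt q$, and let
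\[
Z=\{a\in E_i: f_a>\mu p_a\}.
\]
The set $Z$ is a function of $T_i$, and the event $a\in Z$ depends only on $T_{<a}$. So the quantity to be bounded equals $\rho\,\E|S_i\cap Z|$. Write $p(Z)=\sum_{a\in Z}p_a$. Then $\mu\,\E p(Z)\le\sum_a\E f_a=r$.

For every fixed set $Z_0\subseteq E_i$, the first inequality in~\eqref{eq:two} gives
\[
\E\,\mu^{|S_i\cap Z_0|}=\sum_{U\subseteq Z_0}(\mu-1)^{|U|}\Pr[U\subseteq S_i]\le e^{\mu p(Z_0)}.
\]
Apply (E1) to the function $|S_i\cap Z|\ln\mu-\mu p(Z)$ of the pair $(S_i,T_i)$. This yields
\[
\ln\mu\cdot\E|S_i\cap Z|\le H(T_i)+r .
\]

The class $E_i$ has at most $n$ atoms, $r\ge1/n$, and $\rho\ge1/n$. Subadditivity of entropy and concavity therefore give
\[
H(T_i)\le\sum_{a\in E_i}\rho x_a\ln\frac{e}{\rho x_a}\le\rho r\ln\frac{en}{\rho r}\le4\rho r\ln n=4\varepsilon r\ln q .
\]
Thus $\E|S_i\cap Z|\le8\varepsilon r+2r/\ln q\le9\varepsilon r$ for large $q$.
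\end{proof}

\begin{lemma}\label{lem:across}
The expected number of atoms $a\in T_i$ with $g'_a>\lambda g_a$ is at most $8\varepsilon\rho r$.
\end{lemma}
\begin{proof}
We first bound $I(T_i;Y)$. Let $Y_0$ consist of the sets $T_k$ with $k\ne i$ and the sets $A_k$ with $k<i$. It is independent of $T_i$. The rest of $Y$ is equivalent to the set $A^+=\bigcup_{k>i}A_k$.

Given $T_i$ and $Y_0$, the set $A^+$ is a uniformly random subset of the set $C$ of clear atoms in $\bigcup_{k>i}T_k$. Let $C_0\supseteq C$ be the set of atoms in $\bigcup_{k>i}T_k$ that would be clear if $T_i$ were empty. It is determined by $Y_0$. Apply (E2), taking for $\nu_{Y_0}$ the uniform law on the subsets of $C_0$. We obtain
\[
I(T_i;Y)=I(T_i;A^+\mid Y_0)\le\ln2\cdot\E|C_0\setminus C| .
\]
Every atom of $C_0\setminus C$ is adjacent to an atom of $T_i$. By~\eqref{eq:two} and independence, $\E|C_0\setminus C|\le\rho^2qr=\varepsilon\gamma\rho r$. Since $\gamma\le\log q$, it follows that $I(T_i;Y)\le\varepsilon\rho r\ln q$.

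Each vertex has at most one atom in $E_i$. The chain rule in arrival order, together with (E3), gives
\[
I(T_i;Y)=\sum_{a\in E_i}\E\,\KL\big(\mathrm{Ber}(g'_a)\,\|\,\mathrm{Ber}(g_a)\big)
\ \ge\ (\ln\lambda-1)\sum_{a\in E_i}\E\big[g'_a\one(g'_a>\lambda g_a)\big].
\]
The last sum is the quantity in the statement. Finally, $\ln\lambda-1\ge\frac18\ln q$ for large $q$.
\end{proof}

We have $\E|T_i|=\rho r_i$. The three lemmas exclude at most $18\varepsilon\rho r_i=\rho r_i/2$ atoms in expectation. By~\eqref{eq:jensen} and Lemmas~\ref{lem:simulate} and~\ref{lem:classes}, the gambler earns at least
\[
\sum_iw_i\cdot\frac{\rho r_i}{4}\ \ge\ \frac{\rho\,\OPT}{64M}\ =\ \Omega\!\left(\frac{\gamma}{q\log(2\gamma)}\right)\OPT .
\]
This completes the proof of Theorem~\ref{thm:claw}. \qed

\subsection{Limitations of the Known Approach to Product Dimension}

One might hope to make Theorem~\ref{thm:transfer} unconditional by refining the construction of~\cite{FPT26}. That construction indexes $b$ message bits by a set $P\subseteq\mathbb Z^d$ and $\lfloor s/2\rfloor$ shifts by a set $V\subseteq\mathbb Z^d$ in convex position. It uses $2|P+V|+1$ colorings to bound $\PD(s,2^b)$. For $z\in P+V$, the corresponding colorings read the bits in $Y_z=P\cap(z-V)$. The proof shows that every nonempty $D\subseteq P$ is met in exactly one point by at least $|V|$ of the sets $Y_z$. This isolation property already has a logarithmic cost.

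\begin{proposition}\label{prop:harmonic}
Let $Y_1,\dots,Y_N\subseteq[b]$. Suppose that every nonempty $D\subseteq[b]$ is met in exactly one point by at least $k$ of these sets. Then $N\ge k(1+\frac12+\dots+\frac1b)$.
\end{proposition}
\begin{proof}
Delete the points of $[b]$ in a uniformly random order, and let $D_u$ be the set left when $u$ points remain. For each $j$, there is at most one $u$ such that $|Y_j\cap D_u|=1$ and $Y_j\cap D_{u-1}=\emptyset$. For a given $u$, this event has probability $\frac1u\Pr[|Y_j\cap D_u|=1]$. Summing over $j$ and $u$ gives $N\ge\sum_{u=1}^bk/u$.
\end{proof}

For $s=\lceil tb/\log b\rceil$, a construction based on isolation therefore uses $\Omega(tb)$ colorings, and cannot certify that $R=o(\log t)$. On the other hand, Theorem~\ref{thm:transfer} shows that an $O(q/\log q)$ prophet inequality would force \emph{every} construction to use $\Omega(b\log t)$ colorings.

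\section{Conclusion}\label{sec:conclusion}

We determined the optimal prophet inequality for graphs with at most $q$ independent neighbors per vertex, on any number of vertices from $2^q$ to $q^q$. We also showed that the resulting factor $\log\log q$ passes to partition matroids unless the product dimension of clique factors is superlinear. Three questions remain.
\begin{itemize}
\item Is $\PD(b,2^b)=O(b)$? Any bound $o(b\log\log b)$ would show that $\alpha(\partint(q))$ is not $O(q/\log q)$.
\item Does a lower bound like Proposition~\ref{prop:harmonic} hold for arbitrary colorings when the number of colorings is $O(\log r)$? If so, can it be turned into an $O(q/\log q)$ prophet inequality?
\item Is there an $o(q)$ prophet inequality for the intersection of $q$ arbitrary matroids, with no restriction on the rank or on the ground set?
\end{itemize}

\end{document}
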